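# A short proof that every graph is uniform-span (2,2)-choosable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deng and Qiu proved that every graph is uniform-span (2,2)-choosable, which settles the 1-2 conjecture. We give a self-contained proof of about one page. Their iterative construction of the weighting is replaced by one double count, which verifies a classical criterion for the existence of a subgraph with nearly prescribed degrees.

## 1. Introduction

Graphs are finite and simple. A *total weighting* of $G=(V,E)$ is a map $w\colon V\cup E\to\mathbb R$. It is *proper* if the sums
$$\sigma_w(v)=w(v)+\sum_{e\ni v}w(e)$$
differ at the two ends of every edge.

The 1-2 conjecture of Przybyło and Woźniak [9] asserts that every graph has a proper total weighting with weights 1 and 2. Przybyło and Woźniak [10] and Wong and Zhu [11] conjectured more generally that every graph is *(2,2)-choosable*: the weights can be taken from arbitrary two-element lists.

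Kalkowski [7] showed that vertex weights $\{1,2\}$ and edge weights $\{1,2,3\}$ suffice, and Wong and Zhu [12] proved the list version of this result. For the weights $\{0,1\}$, Bensmail, Martins and Tang [3] treated graphs of maximum degree at most 6, and Deng and Qiu [4] treated all graphs. Deng and Qiu then proved the following theorem, which contains the 1-2 conjecture. To our knowledge, theirs is the only previous proof.

**Theorem 1** (Deng and Qiu [5]). *Let $G=(V,E)$ be a graph and let $a>0$. Give each $z\in V\cup E$ a list $\{\ell(z),\ell(z)+a\}$ of real numbers. Then $G$ has a proper total weighting in which every weight belongs to its list.*

**What is new.** We give a simpler proof of Theorem 1. As in [5], we choose the intended sums by repeatedly removing an independent set of maximum weight, and we exploit the maximality by a greedy exchange. The new step is a double count showing directly that these sums can be realised. It removes the need for the star-covering lemma of [5] and for the level-by-level weighting algorithm built on it. Section 4 gives a fuller comparison.

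The proof is most naturally written for a more general statement, in which the possible sums at a vertex need not form an arithmetic progression.

**Theorem 2.** *Give each vertex $v$ of a graph $G$ a set $S(v)$ of $d_G(v)+1$ real numbers, called colours. For $t\in S(v)$, let $r_v(t)$ be the rank of $t$ in $S(v)$, the smallest colour having rank $1$. Then there are a proper vertex colouring $c$ and a spanning subgraph $H$ of $G$ such that, for every vertex $v$,*
$$c(v)\in S(v)\qquad\text{and}\qquad r_v(c(v))-d_H(v)\in\{0,1\}.$$

*Proof of Theorem 1 from Theorem 2.* Take
$$S(v)=\{\sigma_\ell(v)+ja:\ j=1,\dots,d_G(v)+1\}.$$
Give the larger weight to the edges of $H$ and to the vertices $v$ with $r_v(c(v))=d_H(v)+1$. Give the smaller weight to everything else. Then $\sigma_w(v)=\sigma_\ell(v)+a\,r_v(c(v))=c(v)$ for every $v$, so $w$ is proper. ∎

## 2. A classical factor criterion

For a function $f$ on $V$ and a set $X\subseteq V$, write $f(X)=\sum_{v\in X}f(v)$.

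The following lemma is a special case of Lovász's $(g,f)$-factor theorem [8]; see also Heinrich, Hell, Kirkpatrick and Liu [6]. Such criteria were applied to weighting problems in [1, 2]. We include the standard alternating-trail proof, so that the paper relies on no outside result.

**Lemma 3.** *Let $G=(V,E)$ be a graph and let $f\colon V\to\{1,2,\dots\}$. Suppose that*
$$\sum_{v\in A}\bigl(f(v)-1-d_{G-B}(v)\bigr)\le f(B)\tag{1}$$
*for all disjoint $A,B\subseteq V$. Then $G$ has a spanning subgraph $H$ with $f(v)-1\le d_H(v)\le f(v)$ for every $v$.*

*Proof.* Among the spanning subgraphs with $d_H\le f$, choose $H$ to minimise
$$\sum_{v\in V}\max\{0,\ f(v)-1-d_H(v)\}.$$
Suppose for a contradiction that $d_H(s)\le f(s)-2$ for some vertex $s$.

An *alternating trail* is a walk from $s$, with no repeated edge, whose edges are alternately outside and inside $H$, starting outside. Let $A$ be the set of last vertices of alternating trails of even length, so that $s\in A$. Let $B$ be the corresponding set for odd length.

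Exchanging the edges inside and outside $H$ along an alternating trail ending at $v$ adds $1$ to the degree of $s$. It also adds $1$ to the degree of $v$ if the length is odd, and subtracts $1$ if the length is even. The two changes add up if $v=s$, and no other degree changes. The choice of $H$ therefore forces
$$d_H=f\ \text{ on }B,\qquad d_H\le f-1\ \text{ on }A.$$
In particular, $A$ and $B$ are disjoint.

Every edge of an alternating trail joins $A$ to $B$. Thus an edge that does not join $A$ to $B$ lies on no alternating trail, and cannot be appended to one. Such an edge must belong to $H$ if it meets $A$, and must lie outside $H$ if it meets $B$. Counting the edges of $H$ between $A$ and $B$ from both sides gives
$$f(B)=\sum_{v\in A}\bigl(d_H(v)-d_{G-B}(v)\bigr)<\sum_{v\in A}\bigl(f(v)-1-d_{G-B}(v)\bigr),$$
where the inequality is strict because $s\in A$. This contradicts (1). ∎

## 3. Proof of Theorem 2

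**The colouring.** Go through the colours $t\in\bigcup_v S(v)$ in increasing order. A *candidate for $t$* is an independent set, possibly empty, of still uncoloured vertices $v$ with $t\in S(v)$. Choose a candidate $I_t$ that maximises $\sum_{v\in I_t}r_v(t)$, and give its vertices the colour $t$.

Ranks are positive, so a vertex $v$ that is still uncoloured after a step $t\in S(v)$ has a neighbour in $I_t$. This can happen for at most $d_G(v)$ colours of $S(v)$. Hence every vertex is eventually coloured, and we obtain a proper colouring $c$ with $c(v)\in S(v)$.

Put $f(v)=r_v(c(v))$. By Lemma 3, it suffices to prove (1).

**The double count.** Fix disjoint sets $A,B\subseteq V$. For $v\in A$, let $d^-(v)$ and $d^+(v)$ be the numbers of neighbours of $v$ in $G-B$ whose colours are, respectively, smaller and larger than $c(v)$. Call a colour $t\in S(v)$ *free at $v$* if

1. $d^+(v)<r_v(t)<f(v)$, and
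2. no neighbour of $v$ in $G-B$ has colour $t$.

At least $f(v)-1-d^+(v)$ colours satisfy condition 1. They are all smaller than $c(v)$, so condition 2 excludes at most $d^-(v)$ of them. Thus at least $f(v)-1-d_{G-B}(v)$ colours are free at $v$. Writing $U_t$ for the set of vertices of $A$ at which $t$ is free, we get
$$\sum_{v\in A}\bigl(f(v)-1-d_{G-B}(v)\bigr)\le\sum_t|U_t|.\tag{2}$$

Now fix $t$. Build an independent set $Y\subseteq U_t$ greedily: scan $U_t$ in nondecreasing order of $c$, and take each vertex that has no neighbour already taken. Every vertex of $U_t\setminus Y$ has a neighbour of smaller colour in $Y$. So, by condition 1,
$$|U_t|\le\sum_{y\in Y}\bigl(1+d^+(y)\bigr)\le\sum_{y\in Y}r_y(t).\tag{3}$$

Each $y\in Y$ has $t\in S(y)$ and $c(y)>t$, and by condition 2 it has no neighbour in $I_t\setminus B$. Hence the disjoint union $(I_t\setminus B)\cup Y$ was a candidate for $t$. The choice of $I_t$ gives
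$$\sum_{y\in Y}r_y(t)\le\sum_{u\in I_t\cap B}r_u(t)=f(I_t\cap B).\tag{4}$$

The sets $I_t$ partition $V$, so (3) and (4) yield $\sum_t|U_t|\le f(B)$. Together with (2), this proves (1). ∎

## 4. Comparison with the earlier proof

The proof in [5] has three parts.

- The intended sums are chosen using independent sets of maximum weight.
- A star-covering lemma is proved by induction, alternating paths and a greedy exchange of independent sets.
- The weighting is built in a second pass, from the top colour down, under three invariants. Each round raises edge and vertex weights greedily, orders the vertices that are still deficient, verifies the hypotheses of the lemma in an auxiliary graph, and adds a star covering. A closing argument shows that every vertex reaches its intended sum.

We keep the first part, except that ranks start at 1 rather than 0. This removes the separate treatment of the first level and of vertices of weight zero. From the second part we keep the greedy exchange, which appears as (3) and (4). The remaining augmentation argument is the classical Lemma 3, which is used once and does not involve the colouring.

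The third part is replaced by the count (2). The lower bound $d^+(v)<r_v(t)$ in the definition of a free colour is what makes this possible. It discards at most one colour for each higher neighbour of $v$, a loss that the term $d_{G-B}(v)$ in (1) already allows. In return it supplies the degree bound needed in (3), which [5] has to derive from the state of the algorithm in every round.
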